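# Multi-cell NOMA with Load Coupling Beyond User Pairing: Polynomial-Time Optimization and a Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resource optimization in load-coupled networks with non-orthogonal multiple access (NOMA) is known to reduce to a fixed point of single-cell problems. The known method for joint power allocation and user grouping handles disjoint pairs, and its fixed-point iteration can be exponentially slow. We determine the complexity of the multi-cell problem when a group has at most $K$ users and a user joins at most $r$ groups. If either limit is absent, or if $r(K-1)\le1$, the optimum can be computed to relative accuracy $\epsilon$ in time polynomial in the input size and $\log(1/\epsilon)$. Every other case is strongly NP-hard, but has an efficient polynomial-time approximation scheme when demands are relaxed by a factor $1+\epsilon$. The algorithm for the tractable cases uses a new iteration across cells. It converges at rate $3/4$ for all topologies, channels, and grouping rules.

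**Index Terms:** NOMA, load coupling, user grouping, computational complexity.

## I. Introduction

NOMA lets several users share a resource block (RB) through superposition coding and successive interference cancellation (SIC). In a network, the best way to share RBs in one cell depends on how many RBs the other cells occupy. The load-coupling model, analyzed for orthogonal multiple access (OMA) in [3], captures this dependence.

You, Yuan, Lei, Sun, Chatzinotas, and Ottersten [1] brought the model to NOMA with joint power allocation and user pairing. They solved the single-cell problem for disjoint pairs by matching. Using standard interference functions [4], they proved that iterating this solution, an algorithm named M-Cell, converges to the network optimum. You and Yuan [2] removed a restriction on decoding orders and extended the convergence theorem to general groups, provided that the single-cell problem can be solved. The solvable cases they list have fixed powers, fixed demands per group, or groups of two. Reference [5] treats several grouping schemes under an energy objective. The hardness results in [6], [7] concern utility maximization over subcarriers with individual gains, and do not cover this model.

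The speed of the iteration is a second obstacle. For concave mappings, such as that of OMA, convergence is geometric, but its factor is limited by a spectral radius that can approach one [8], [9]. Reference [10] accelerates such mappings by separating their linear part. We borrow that separation, but need a different iteration because the NOMA mapping is not concave. To our knowledge, no polynomial bound for the multi-cell NOMA problem was known, even for disjoint pairs.

## II. Main Results

Let MinF$(K,r)$ be the resource optimization problem with at most $K$ users per group and at most $r$ groups per user. The problem of [1] is MinF$(2,1)$, and the overlapping groups of [2] correspond to $r=\infty$. Theorem 5 classifies all cases.

| Limits | Complexity of the multi-cell problem |
|---|---|
| $r=\infty$, or $K=\infty$, or $r(K-1)\le1$ | Polynomial in the input size and $\log(1/\epsilon)$ |
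| $K,r$ finite and $r(K-1)\ge2$ | Strongly NP-hard, even for one cell and two channel values |

Thus every group size is tractable when groups may overlap freely. When both limits are finite, disjoint pairing is the only tractable form of NOMA unless P = NP.

For the hard cases, we serve a fraction $1/(1+\epsilon)$ of every demand without exceeding the optimal load of any cell. The running time is a polynomial whose degree does not depend on $\epsilon$.

For the coupling between cells, we give an algorithm Box-Cell. Each round solves one single-cell problem per cell, followed by at most as many linear programs as there are cells. With exact single-cell solutions, the loads after $k$ rounds meet all demands and satisfy
$$\rho^*\le\rho^{(k)}\le(1+\gamma/2)^{(3/4)^k}\rho^*,$$
where $\rho^*$ is the optimum and $\gamma$ is the largest signal-to-noise ratio.

## III. Cell Load Modeling

There are $n$ cells. Cell $i$ serves a nonempty set $\mathcal J_i$ of user equipments (UEs), with power $p_i>0$ per RB. Its load $\rho_i$ is the fraction of RBs it uses. UE $j$ has normalized demand $d_j>0$. The gain from cell $k$ to UE $j$ is $g_{kj}\ge0$, and is positive for the serving cell. The noise power is $\sigma^2>0$. Logarithms are natural. Inequalities, minima, and maxima of vectors are componentwise.

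### A. NOMA Downlink

For $j\in\mathcal J_i$, the inverse of the signal-to-interference-and-noise ratio (SINR) at full power is
$$w_j(\rho)=\frac{\sum_{k\ne i}p_kg_{kj}\rho_k+\sigma^2}{p_ig_{ij}}.\tag{1}$$
This function is nondecreasing, and $w(t\rho)\le t\,w(\rho)$ for $t\ge1$.

A *group* is a set of UEs of one cell that share RBs. Number its members so that $w_1\le w_2\le\cdots$. Give them power fractions $q_j\ge0$ with sum at most one, and put $z_j=q_1+\dots+q_j$ and $z_0=0$. With SIC, the rates are
$$c_j=\log\frac{w_j+z_j}{w_j+z_{j-1}}=\int_{z_{j-1}}^{z_j}\frac{dz}{w_j+z}.\tag{2}$$
The decoding order may therefore change with $\rho$. A UE served alone has rate $h_j=\log(1+1/w_j)$.

### B. Load of a Group

Suppose that a group must deliver an amount $a_j\ge0$ to each UE $j$, with $a\ne0$. Define $A(z)=\sum_{j:w_j>z}a_j$. The next lemma is an integral form of the usual power formula for superposition coding; see, e.g., [2].

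**Lemma 1.** *The least fraction of RBs with which the group delivers $a$ is the unique root $x=N(a,w)>0$ of*
$$\int_0^\infty\big(e^{A(z)/x}-1\big)\,dz=1.\tag{3}$$
*With $N(0,w)=0$, the function $N$ is nondecreasing in $a$ and $w$. It is positively homogeneous and subadditive in $a$, and*
$$\max_j a_j/h_j\le N(a,w)\le\sum_j a_j/h_j.\tag{4}$$

*Proof.* By (2), $z_j+w_j=e^{c_j}(z_{j-1}+w_j)$. Induction gives $z_j=\int_0^\infty(e^{C_j(z)}-1)\,dz$, where $C_j(z)=\sum_{k\le j,\,w_k>z}c_k$. The left side of (3) is thus the power fraction needed for the rates $a/x$. It decreases strictly from $\infty$ to $0$ as $x$ grows.

Monotonicity and homogeneity follow from (3). Subadditivity follows from convexity of the exponential, since $(A+A')/(x+x')$ is a convex combination of $A/x$ and $A'/x'$. These properties give (4). ∎

### C. Excess Load

Define the *excess* of a group by $E(a,w)=N(a,w)-a^\top w$. The multi-cell analysis rests on the following properties.

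**Lemma 2.** *Let $v,w>0$ and $t\ge1$.*

1. *If $v\le w\le tv$, then $E(a,w)\le t\,E(a,v)$.*
2. *$E(a,tv)\le\sqrt t\,E(a,v)$.*
3. *$\dfrac{w_{\min}}{2w_{\max}+1}\|a\|_1\le E(a,w)\le\dfrac12\|a\|_1$.*

*Proof.* Since $\int A(z)\,dz=a^\top w$, multiplying (3) by $x^2$ gives
$$N(a,w)E(a,w)=\int_0^\infty\sum_{k\ge2}\frac{A(z)^k}{k!\,N(a,w)^{k-2}}\,dz.\tag{5}$$
Let $v\le w\le tv$, and write $A_v,A_w$ for the two functions $A$. Then $A_w(z)\le A_v(z/t)$ and $N(a,w)\ge N(a,v)$. By (5),
$$N(a,w)E(a,w)\le t\,N(a,v)E(a,v),\tag{6}$$
and part 1 follows.

If $E(a,tv)>\sqrt t\,E(a,v)$, then also $N(a,tv)=t\,a^\top v+E(a,tv)>\sqrt t\,N(a,v)$. The product of these inequalities contradicts (6). This proves part 2.

The upper bound in part 3 follows from (4) and $1/h_j\le w_j+1/2$. For the lower bound, (5) gives $NE\ge\frac12w_{\min}\|a\|_1^2$, while $N\le(w_{\max}+\frac12)\|a\|_1$. ∎

In particular, $N(a,tw)\le t\,N(a,w)$ for $t\ge1$.

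### D. Comparison to OMA Modeling

The OMA load is concave in $w$, but the load of a pair is not. For $a=(1,1)$, $w_1\le w_2$, and $Y=e^{1/N}$, equation (3) reads $w_1(Y^2-Y)+w_2(Y-1)=1$. We get $Y=2$ at $w=(1/100,49/50)$ and $Y=4$ at $w=(1/15,1/15)$. The two loads average more than $1.08$. At the midpoint, $Y>2.6$ and the load is below $1.05$.

## IV. Problem Formulation

Let $F$ be nondecreasing, let $\bar\rho$ be the load limit, and let $K,r\in\{1,2,\dots,\infty\}$. Each cell chooses a finite list $\mathcal U_i$ of groups, with a power split $q_u$ and an RB fraction $x_u\ge0$ for each group $u$.
$$
\begin{aligned}
[\mathrm{MinF}(K,r)]\quad\min\ &F(\rho)\\
\text{s.t. }&\rho_i=\textstyle\sum_{u\in\mathcal U_i}x_u\le\bar\rho&&\text{for every cell }i,\\
&\textstyle\sum_{u\ni j}c_{ju}(q_u,\rho)\,x_u\ge d_j&&\text{for every UE }j,\\
&|u|\le K&&\text{for every group }u,\\
&|\{u:j\in u\}|\le r&&\text{for every UE }j.
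\end{aligned}
$$
In [1], a paired UE may also have private RBs. By subadditivity, moving that traffic into the pair never increases the load, so this option does not change the optimum.

A *plan* $\pi$ for cell $i$ is a finite list of nonnegative vectors $a$ with sum $(d_j)_{j\in\mathcal J_i}$. Their nonzero entries are called *pieces*. Each vector has at most $K$ pieces, and each UE has at most $r$. Define
$$f_i^\pi(w)=\sum_{a\in\pi}N(a,w),\qquad f_i(w)=\min_\pi f_i^\pi(w).$$
The minimum exists by compactness, since vectors with equal supports can be merged. A plan determines RB fractions and power splits through Lemma 1.

Call $\rho\ge0$ *achievable* if $\rho\ge f(w(\rho))$. Surplus RBs can be given to any group, so the feasible loads are exactly the achievable ones that respect $\bar\rho$. Lemma 4 below shows that if achievable loads exist, there is a least one, $\rho^*$. It is optimal for every $F$ if it respects the limit. Otherwise the problem is infeasible.

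Input data are rational, but $\rho^*$ is generally irrational. For $0<\epsilon\le1$, we use two notions of accuracy.

- An *$\epsilon$-optimal solution* consists of loads $\rho\le(1+\epsilon)\rho^*$ and plans that deliver $d$ at these loads.
- An *$\epsilon$-relaxed solution* consists of loads $\rho\le\rho^*$ and plans that deliver $d/(1+\epsilon)$ at these loads.

Dividing all RB fractions by $1+\epsilon$ turns the first into the second. The load limit is checked afterwards: an $\epsilon$-relaxed solution either respects it or certifies infeasibility.

## V. Optimization within a Cell

In this section $w>0$ is fixed and rational, and we omit the cell index.

### A. Tractable Cases

Let $\mathcal R$ consist of the rate vectors (2) of groups with at most $K$ UEs, padded with zeros, and all nonnegative vectors below them. Maximizing a weighted rate over $\mathcal R$ is known to be tractable [12]. We include a proof with the precision needed here, using the marginal-utility argument of Tse [11].

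**Lemma 3.** *Given rational $y\ge0$ and $0<\delta<1$, one can find $c\in\mathcal R$ with $y^\top c\ge(1-\delta)\max_{c'\in\mathcal R}y^\top c'$ in time polynomial in the input size and $\log(1/\delta)$. The entries of $c$ are multiples of $2^{-B}$, where $B$ is polynomially bounded and independent of $y$.*

*Proof.* For a group $u$, (2) gives
$$y^\top c\le\int_0^1\max_{j\in u}\frac{y_j}{w_j+z}\,dz.$$
As $z$ grows, a curve $y_j/(w_j+z)$ can be overtaken only by that of a UE with larger $w$. Assigning each $z$ to a maximizing UE is therefore a valid power split, and it attains the bound. Hence the levels $z_j$ can be taken from the set $Z$ consisting of $0$, $1$, and the isolated crossing points of the curves in $(0,1)$. These are $O(|\mathcal J|^2)$ rational numbers.

Number all UEs from $1$ in nondecreasing order of $w$. Form an acyclic graph with source $(0,0)$ and nodes $(j,z)$, $z\in Z$. For $j<k$ and $z\le z'$, include an arc from $(j,z)$ to $(k,z')$ of length $y_k\log\frac{w_k+z'}{w_k+z}$. A longest path from the source with at most $K$ arcs gives an optimal rate vector.

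Replace each logarithm by a nonnegative multiple of $2^{-B}$ that is at most $2^{1-B}$ below it. This loses at most $2^{1-B}|\mathcal J|\max_jy_j$. The optimum is at least $\max_jy_jh_j\ge\max_jy_j/(1+w_{\max})$, so a polynomially bounded $B$ suffices. ∎

**Theorem 1.** *Suppose that $r=\infty$, $K=\infty$, or $r(K-1)\le1$. A plan with $f^\pi(w)\le(1+\delta)f(w)$ can be found in time polynomial in the input size and $\log(1/\delta)$. For $r=\infty$, $K$ may be part of the input.*

*Proof.* The case $K=1$ is OMA. For $K=\infty$, a single group is optimal by subadditivity. For $(K,r)=(2,1)$, use maximum-weight matching as in [1]. The weight of a pair is its saving over OMA, evaluated by bisection in (3).

Let $r=\infty$. We use the ellipsoid method with approximate separation, following the idea of [14]. For a trial value $T$, consider the system
$$y\ge0,\qquad d^\top y\ge T,\qquad c^\top y\le1,$$
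where $c$ ranges over the vectors of $\mathcal R$ whose entries are multiples of $2^{-B}$. At a query point satisfying the first two conditions, obtain $c$ from Lemma 3 and return it as a cut if $c^\top y>1$.

All inequalities have polynomial encoding length. After polynomially many queries, the method therefore either reaches a point where no cut is returned, or has collected inequalities with no common solution [13, Sec. 6.4].

In the first case, $(1-\delta)y^\top c'\le1$ for all $c'\in\mathcal R$. Every vector $a$ of a plan then satisfies $(1-\delta)y^\top a\le N(a,w)$. Summing gives $f(w)\ge(1-\delta)T$.

In the second case, linear programming duality shows that
$$\min\Big\{\sum_cx_c:\ \sum_cx_c\,c\ge d,\ x\ge0\Big\}<T,$$
where $c$ ranges over the collected cuts. Solve this program, and reduce the vectors $x_cc$ until their sum is $d$. The result is a plan with load below $T$.

Starting from the OMA plan, bisection on $T$ completes the proof, with $\delta$ replaced by $\delta/4$. ∎

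### B. Hard Cases

**Theorem 2.** *Fix finite $K,r$ with $r(K-1)\ge2$. Consider one cell whose UEs have $w_j\in\{1/4,1/2\}$ and integer demands written in unary, with total demand $D$ in each of the two classes. It is NP-hard to distinguish*
$$f\le\frac D{\log2}\qquad\text{from}\qquad f\ge\Big(1+\frac1{300D^2}\Big)\frac D{\log2}.$$

*Proof.* Call a UE *near* if $w_j=1/4$ and *far* otherwise. Suppose that a group with load $x$ delivers a total of $P$ to near UEs and $Q$ to far UEs. With $c_1=P/x$ and $c_2=Q/x$, equation (3) becomes
$$c_2=\log6-\log(1+e^{c_1}),\qquad0\le c_1\le\log5.$$
If $P=Q$, then $x=P/\log2$.

In general, put $s=c_1-\log2$. On this interval, $\log(1+e^{c_1})$ has first derivative in $(0,1)$, equal to $2/3$ at $s=0$, and second derivative at least $5/36$. Thus $c_2\le\log2-\frac23s-\frac5{72}s^2$ and $|c_1-c_2|\le2|s|$. It follows that
$$2c_1+3c_2+\tfrac5{96}(c_1-c_2)^2\le5\log2.$$
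Multiply by $x$, sum over the groups of an optimal plan, and apply the Cauchy–Schwarz inequality. With $\Delta=\sum_u|P_u-Q_u|$, we obtain
$$f\log2\ge D+\frac{\Delta^2}{96f}.\tag{7}$$

We reduce from Numerical Matching with Target Sums, which is strongly NP-complete [15, problem SP17]. Given positive integers $\alpha_k,\beta_k,\tau_k$ for $1\le k\le\nu$, it asks whether the $\alpha$'s can be matched to the $\beta$'s so that the pair sums are the $\tau$'s. We may assume $\sum_k(\alpha_k+\beta_k)=\sum_k\tau_k$.

Put $M=1+\sum_k\tau_k$ and $\kappa=r(K-1)$. Create $\kappa\nu$ near UEs:

- $\nu$ UEs with demands $\alpha_k+M$;
- $\nu$ UEs with demands $\beta_k+(\kappa+1)M$;
- $(\kappa-2)\nu$ UEs with demand $(\kappa+1)^2M$.

Create $\nu$ far UEs with demands $\tau_k+M+(\kappa+1)M+(\kappa-2)(\kappa+1)^2M$. The two classes have the same total demand.

If $\kappa$ near demands sum to a far demand, compare remainders modulo $M$, and then the digits of the quotients in base $\kappa+1$. Exactly one UE of each of the first two kinds must occur, and their $\alpha$ and $\beta$ sum to the target. Hence the instance is a yes-instance exactly when the near UEs can be distributed among the far UEs, $\kappa$ to each, with matching demand totals.

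Given such a distribution, divide the near UEs of each far UE into $r$ sets of size $K-1$. Split the far demand among these sets so that $P=Q$ in every group. This plan has load $D/\log2$.

Conversely, suppose that $\Delta<1$. Call a group *mixed* if it contains a far UE. Every near UE lies in a mixed group, since otherwise its demand contributes at least $1$ to $\Delta$. There are at most $r\nu$ mixed groups, each with at most $K-1$ near UEs. Since there are $r(K-1)\nu$ near UEs, all these bounds are tight. Thus each mixed group has one far UE, each near UE lies in one mixed group, and each far UE meets exactly $\kappa$ near UEs.

The total demand of those $\kappa$ UEs differs from the far demand by at most $\Delta$; this bound includes what they receive in unmixed groups. By integrality the two are equal, so we have a yes-instance.

A no-instance therefore has $\Delta\ge1$. Either $f>2D/\log2$, or (7) gives
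$$\frac{f\log2}D\ge1+\frac{\log2}{192D^2}>1+\frac1{300D^2}.\qquad∎$$

### C. Approximating the Hard Cases

**Theorem 3.** *For finite $K,r$, a plan with $f^\pi(w)\le(1+\epsilon)f(w)$ can be found in time $C(K,r,\epsilon)$ times a fixed polynomial in the input size.*

*Proof.* Let $1/\epsilon\ge2$ be an integer. In this proof, constants in $O(\cdot)$ depend only on $K,r$, and *bounded* means bounded in terms of $K,r,\epsilon$. It suffices to reach the factor $1+O(\epsilon)$. Real numbers are needed only to relative accuracy $\epsilon$, so borderline roundings may go either way.

Put $s_j=d_j/h_j$ and $S=\sum_js_j$. By (4), $S\le Kf$, so an additive loss of $O(\epsilon S)$ is acceptable. To *isolate* a piece means to move it into a group of its own. This respects both limits and costs at most $s_j$.

*Step 1: A formula for high SINR.* Let $H=(2/\epsilon)\log(4K/\epsilon)$, and call UE $j$ *strong* if $h_j>H$. For a vector $a$ with at most $K$ pieces, let $a^\circ$ be its restriction to the UEs that are not strong. Define
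$$X(a)=\max\Big\{N(a^\circ,w),\ \sup_{h>H}\frac1h\sum_{k:h_k\le h}a_k\Big\}.$$
We claim that
$$X(a)\le N(a,w)\le(1+\epsilon)X(a).\tag{8}$$
For the lower bound, keep only the UEs with $h_k\le h$ and improve their channels to $h_k=h$. They then act as a single UE, so
$$\sum_{k:h_k\le h}a_k\le h\,N(a,w).\tag{9}$$

For the upper bound, evaluate the integral in (3) at $x=tX(a)$, where $t=1+\epsilon$. By convexity, the points $z$ at which no strong UE contributes to $A(z)$ account for at most $1/t$. At any other $z$, let $j$ be the strong member with the least $w_j>z$. Then $A(z)\le h_jX(a)$. Since $w_j\le2e^{-h_j}$, these points account for at most
$$\sum_{j\text{ strong},\,a_j>0}w_je^{h_j/t}\le2Ke^{-\epsilon H/2}=\epsilon/2\le1-1/t.$$
This proves (8).

*Step 2: Rounding the data.* Describe pieces as fractions of demands, so that a plan remains meaningful when the data change. Each of the following operations changes every group load by a factor $1\pm O(\epsilon)$.

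- If $w_j>1/\epsilon$, replace $(w_j,d_j)$ by $(1/\epsilon,\epsilon w_jd_j)$. The UEs with $w_j\ge1/\epsilon$ come last in (2), so they do not affect the other rates. Whatever their order, $q_j/(1+\epsilon)\le w_jc_j\le q_j$.
- For UEs that are not strong, round $w_j$ up to a power of $1+\epsilon$. This is justified by $N(a,tw)\le tN(a,w)$, and leaves them a bounded number of channel values.
- For strong UEs, round $h_j$ up to a power of $1+\epsilon$. This is justified by (8).
- Round every demand up to a power of $1+\epsilon$.

From now on, $s_j$ and $S$ refer to the rounded data.

*Step 3: Blocks and piece sizes.* We use the shifting technique [16]. Give UE $j$ the level $\lfloor\log_{1/\epsilon}s_j\rfloor$. In some residue class of levels modulo $1/\epsilon$, the $s_j$ sum to at most $\epsilon S$. Serve these UEs by OMA.

The others fall into *blocks* of consecutive levels. The $s_j$ differ by a factor at most $R=\epsilon^{-1/\epsilon}$ within a block, and at least $1/\epsilon$ between blocks. In each group of an optimal plan for these UEs, take the member $j$ with the largest $s_j$, and isolate all pieces from other blocks. This costs at most $K\epsilon s_j$ for the group, and at most $Kr\epsilon S$ in total.

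Next, round each piece down to a multiple of $\epsilon d_j$, and return the remainder of each UE to one of its groups. This costs at most $r\epsilon S$.

We may therefore treat each block separately and use only such pieces. Fix a block with $m$ UEs, and let $S'$ be the sum of its $s_j$.

*Step 4: Types.* Two UEs, or pieces of them, are *close* if $\epsilon\le h_j/h_k\le1/\epsilon$. A strong UE is *sparse* if it is close to at most $\delta m$ UEs of the block, itself included, where $\delta$ is chosen below. All other UEs are *regular*.

Any UE $j$ is close to at most $2\delta m$ sparse UEs, because those on the same side of $h_j$ are close to each other.

The *type* of a sparse UE is $s_j$ rounded up to a power of $1+\epsilon$. The type of a regular UE is $(w_j,d_j)$. The type of a piece is the type of its UE together with its fraction. The number of sparse piece types is at most a bounded number $\lambda$ that does not depend on $\delta$. Set $\delta=\epsilon/(2KrR\lambda)$.

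The number of regular types is also bounded. To see this, take a maximal set of strong regular UEs of which no two are close. Each UE is close to at most two members, so the set has at most $2/\delta$ members. Every strong regular UE is close to a member. This leaves a bounded number of channel values, each with a bounded number of demands.

Define the *nominal load* $x$ of a group as the larger of two numbers: the load of its regular pieces alone, and the largest $a_j/h_j$ among its sparse pieces, computed with the rounded $s_j$. It depends only on the types, and is at most $1+\epsilon$ times the true load.

Conversely, suppose that no sparse piece is close to another piece of the group. Every piece has $a_k\le h_kx$. Among the pieces with $h_k\le h$, consider one with the largest $h_k$. If it is sparse, all the others have $h_k<\epsilon h$. If it is regular, all the sparse ones have $h_k<\epsilon h$, and the regular ones sum to at most $hx$ by (9). In both cases the total is at most $(1+K\epsilon)hx$. By (8), the true load is at most $(1+O(\epsilon))x$.

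*Step 5: Constructing the plan.* Form an integer program with two kinds of variables. The first counts the UEs of each type that are cut into at most $r$ pieces in each possible way. The second counts the groups with each multiset of at most $K$ piece types. Require that every UE is cut, and that each piece type has as many slots in groups as it has pieces. Minimize the total nominal load. The number of variables is bounded, so Lenstra's algorithm [17] solves the program within the stated time.

Fill the regular slots arbitrarily. Then fill each sparse slot with an unused piece of its type that is not close to any piece already in the group. Leave the slot empty if there is no such piece.

At most $2Kr\delta m$ pieces are excluded from any slot, so at most that many of each type remain unused. Isolating them costs at most
$$\lambda\cdot2Kr\delta m\cdot RS'/m=\epsilon S'.$$
Finally, merge pieces of one UE that share a group. By Step 4, the resulting plan has the required load. ∎

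## VI. Multi-cell Load Optimization

### A. Optimality and Feasibility

Let $D_i=\sum_{j\in\mathcal J_i}d_j$, put $L_{ii}=0$, and define
$$L_{ik}=\sum_{j\in\mathcal J_i}\frac{d_jp_kg_{kj}}{p_ig_{ij}}\quad(k\ne i),\qquad b_i=\sum_{j\in\mathcal J_i}\frac{d_j\sigma^2}{p_ig_{ij}}.$$
Put $E_i^\pi(w)=\sum_{a\in\pi}E(a,w)$ and $E_i=\min_\pi E_i^\pi$. The vectors of a plan sum to the demands, so all plans share the same linear part:
$$f_i^\pi(w)=\sum_{j\in\mathcal J_i}d_jw_j+E_i^\pi(w),\qquad\sum_{j\in\mathcal J_i}d_jw_j(\rho)=(L\rho+b)_i.\tag{10}$$
The set of plans does not depend on $w$. Hence Lemma 2 holds for both $E_i^\pi$ and $E_i$, with $D_i$ in place of $\|a\|_1$.

Let $\gamma$ be the maximum of $p_ig_{ij}/\sigma^2$ over all $i$ and $j\in\mathcal J_i$, and put $\Gamma=1+\gamma/2$. The next lemma extends the existence criterion for OMA [3], [10] to NOMA. Its fixed-point statement is known from [1], [2].

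**Lemma 4.** *For any $K$ and $r$, achievable loads exist if and only if the spectral radius of $L$ is below one. In that case there is a least achievable vector $\rho^*$, and $\rho^*=f(w(\rho^*))$. Moreover,*
$$\rho^{(0)}=(I-L)^{-1}(b+D/2)$$
*is achievable with any plans and satisfies $\rho^{(0)}\le\Gamma\rho^*$.*

*Proof.* An achievable $\rho$ is positive and satisfies $L\rho<\rho$, so the spectral radius is below one. Conversely, this condition gives $(I-L)^{-1}\ge0$, and $\rho^{(0)}$ is achievable because $E_i^\pi\le D_i/2$.

Let $\rho^*$ be the componentwise infimum of the achievable vectors. By monotonicity, $f(w(\rho^*))\le\rho^*$. Then $f(w(\rho^*))$ is itself achievable, so equality holds. Finally, $\rho^*\ge(I-L)^{-1}b$ and $D\le\gamma b$ give the last bound. ∎

The criterion holds exactly when $(I-L)^{-1}$ exists and is nonnegative, which can be tested in polynomial time. We assume from now on that it holds.

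### B. Improving an Achievable Load

Our step freezes the excess at a vector $y\ge0$, and solves the linear part exactly inside a box. For $\rho>0$ and $\theta>1$, define
$$G(\xi)=\min\big\{\rho,\ \max\{\rho/\theta,\ L\xi+b+y\}\big\}.\tag{11}$$

**Lemma 5.** *The map $G$ has a unique fixed point $\rho^+$. Every $\xi\ge G(\xi)$ satisfies $\xi\ge\rho^+$. The fixed point can be computed by at most $n$ linear programs.*

*Proof.* The map is nondecreasing, and $|G(\xi)-G(\xi')|\le L|\xi-\xi'|$. It is thus a contraction in a weighted maximum norm. If $\xi\ge G(\xi)$, the iterates from $\xi$ decrease to the fixed point.

For the computation we use a standard active-set scheme, in the manner of [18]. Start with $\mathcal S=\emptyset$ and $\xi=\rho$. While some $i\notin\mathcal S$ has $(L\xi+b+y)_i<\rho_i$, add $i$ to $\mathcal S$ and replace $\xi$ by the least solution of
$$\xi_k=\rho_k\ \ (k\notin\mathcal S),\qquad\xi_k\ge\max\{\rho_k/\theta,\ (L\xi+b+y)_k\}\ \ (k\in\mathcal S).$$
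The solutions are closed under componentwise minima. Minimizing $\sum_k\xi_k$ therefore finds the least one, at which all the displayed inequalities are equalities. The previous $\xi$ is a solution, so $\xi\le\rho$ throughout. At termination, $\xi=G(\xi)$. ∎

The single-cell problems are solved at the reduced interference $w(\rho)/\theta$. This choice lets Lemma 2 control the excess on the whole box. A parameter $\alpha\ge1$ allows for inexact solutions.

**Theorem 4.** *Let $\rho$ be achievable, with $\rho\le\alpha^2\theta^4\rho^*$, and put $v=w(\rho)/\theta$. Suppose that plans $\pi_i$ and numbers $y_i$ satisfy*
$$\theta E_i^{\pi_i}(v)\le y_i\le\alpha\theta E_i(v).\tag{12}$$
*Then the fixed point $\rho^+$ of (11) satisfies $\rho^+\le\alpha^2\theta^3\rho^*$. It is achievable when the cells with $\rho_i^+<\rho_i$ adopt $\pi_i$ and the other cells keep their plans.*

*Proof.* Every $\xi$ with $\rho/\theta\le\xi\le\rho$ satisfies
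$$v\le w(\xi)\le\theta v.\tag{13}$$

(Achievability) If $\rho_i^+=\rho_i$, the old plan suffices because interference has not increased. Otherwise $\rho_i^+\ge(L\rho^++b)_i+y_i$. By (13) and part 1 of Lemma 2,
$$E_i^{\pi_i}(w(\rho^+))\le\theta E_i^{\pi_i}(v)\le y_i.$$
Thus $\rho_i^+\ge f_i^{\pi_i}(w(\rho^+))$.

(Progress) Put $\mu=\alpha^2\theta^3$ and $\xi=\min\{\rho,\mu\rho^*\}$. By hypothesis, $\rho/\theta\le\xi\le\rho$. By Lemma 5, it suffices to prove $\xi\ge G(\xi)$. This is immediate in the coordinates where $\xi_i=\rho_i$.

Consider a coordinate with $\xi_i=\mu\rho_i^*$, and put $\tilde v=w(\xi)/\mu$. Since $\tilde v\le w(\rho^*)$, (10) gives
$$\xi_i=\mu f_i(w(\rho^*))\ge\mu f_i(\tilde v)=(L\xi+b)_i+\mu E_i(\tilde v).\tag{14}$$
By (13), $\tilde v\le\theta v/\mu\le\theta\tilde v$. Apply part 2 of Lemma 2 with $t=\mu/\theta=\alpha^2\theta^2$, and then part 1 with $t=\theta$:
$$E_i(v)\le\alpha\theta\,E_i(\theta v/\mu)\le\alpha\theta^2E_i(\tilde v).$$
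With (12), this gives $y_i\le\mu E_i(\tilde v)$. By (14), $\xi_i\ge(L\xi+b+y)_i$. Since also $\xi_i\ge\rho_i/\theta$, we have $\xi_i\ge G(\xi)_i$. ∎

### C. The Algorithmic Framework

> **Box-Cell**$(\alpha,\epsilon)$
>
> 1. Set $\rho\leftarrow\rho^{(0)}$ and $\theta\leftarrow\Gamma^{1/4}$. Use OMA plans.
> 2. While $\theta^4>1+\epsilon$:
>    - Set $v\leftarrow w(\rho)/\theta$.
>    - In each cell, find $\pi_i$ and $y_i$ satisfying (12).
>    - Compute the fixed point $\rho^+$ of (11).
>    - Let each cell with $\rho_i^+<\rho_i$ adopt $\pi_i$.
>    - Set $\rho\leftarrow\rho^+$ and $\theta\leftarrow\theta^{3/4}$.
> 3. Return $\rho$ and the current plans.

By Lemma 4 and Theorem 4, all iterates are achievable, and
$$\rho^*\le\rho^{(k)}\le\alpha^2\,\Gamma^{(3/4)^k}\rho^*.\tag{15}$$
The number of rounds is $O(\log\log(3+\gamma)+\log(2/\epsilon))$. The argument holds for any rule on admissible groups that permits OMA and does not depend on $w$, including the filtered pair sets of [1].

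We can now prove the classification.

**Theorem 5.** *Let $K,r\in\{1,2,\dots,\infty\}$.*

1. *If $r=\infty$, $K=\infty$, or $r(K-1)\le1$, an $\epsilon$-optimal solution of MinF$(K,r)$ can be computed in time polynomial in the input size and $\log(1/\epsilon)$. For $r=\infty$, $K$ may be part of the input.*
2. *In every other case, MinF$(K,r)$ is strongly NP-hard. Unless P = NP, even an $\epsilon$-relaxed solution for one cell cannot be computed in time polynomial in the input size and $1/\epsilon$.*
3. *In these hard cases, an $\epsilon$-relaxed solution for any network can be computed in time $C(K,r,\epsilon)$ times a fixed polynomial in the input size.*

*Proof.* (Part 1) Run Box-Cell$(1+\epsilon/7,\epsilon/7)$. Its output is at most $(1+\epsilon/7)^3\rho^*\le(1+\epsilon)\rho^*$. It remains to control the arithmetic.

Start with $\theta=\Gamma$, and update $\theta$ to a rational number of polynomial length in $[\theta^{3/4},\theta^{4/5}]$. This preserves the hypothesis of Theorem 4 and the order of the number of rounds.

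All iterates lie between $0$ and $\rho^{(0)}$. The entries of $v$ and the demands therefore lie in $[2^{-P},2^P]$, for a polynomial $P$ in the input size. By part 3 of Lemma 2, both $E_i(v)$ and $E_i(v)/f_i(v)$ are at least $2^{-O(P)}$. Theorem 1 with $\delta=\epsilon2^{-O(P)}$, followed by bisection in (3), thus gives (12) with numbers $y_i$ of $O(P+\log(1/\epsilon))$ bits.

Finally, $\rho^+$ solves a nonsingular linear system whose rows come from $I$ and $I-L$. Its right-hand side has entries from $\rho$, $\rho/\theta$, and $b+y$. Each round therefore adds only a fixed polynomial number of bits to the common denominator of the loads.

(Part 2) For one cell, an $\epsilon$-relaxed solution has load in $[f/(1+\epsilon),f]$. With $\epsilon=1/(1000D^2)$, this separates the two cases of Theorem 2. The demands can be rescaled to fit any positive load limit.

(Part 3) Start from $\rho^{(0)}$. In each round, use Theorem 3 to find plans and numbers $\hat f_i$ with
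$$f_i^{\pi_i}(w(\rho))\le\hat f_i\le(1+\epsilon/3)f_i(w(\rho)).$$
Wherever $\hat f_i/(1+\epsilon)<\rho_i$, adopt $\pi_i$ and lower $\rho_i$ to this value. The loads never increase, so the current plans always deliver $d/(1+\epsilon)$.

If $\rho\le\mu\rho^*$ with $\mu\ge1$, then $f(w(\rho))\le\mu\rho^*$. The new vector is thus at most $\frac{1+\epsilon/3}{1+\epsilon}\mu\rho^*$. After $O(1+\epsilon^{-1}\log\Gamma)$ rounds, $\rho\le\rho^*$. ∎

When the SINRs are bounded below, the relaxation in part 3 can be moved from the demands to the loads. Suppose that $w_j(\rho^*)\le W$ for all $j$, and put $\eta=1-W\log(1+1/W)>0$. At the returned loads $\rho\le\rho^*$, Jensen's inequality in (3) gives $E\ge\eta N$ for every group. For $\epsilon<\eta$ and $t=(1-\epsilon/\eta)^{-2}$, part 2 of Lemma 2 yields
$$f_i^\pi(w(t\rho))\le t(1-\epsilon)f_i^\pi(w(\rho))\le t\rho_i.$$
The returned plans therefore meet the full demands with loads at most $t\rho^*$.

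## VII. Performance Evaluation

We compare the two multi-cell algorithms analytically, on a family that shows the slow convergence studied in [8], [9]. Take two symmetric cells with one UE each. Powers, serving gains, noise, and the load limit all equal one. For $0<\delta<1$, let the cross gains be $2(1-\delta)/\delta$ and the demands be $\delta/2$.

Then $L_{12}=L_{21}=1-\delta$, $b_i=\delta/2$, and $0<E_i\le\delta/4$. Hence $1/2\le\rho_i^*\le3/4$, well within the load limit.

Started from full load as in [1], M-Cell produces $\rho_i^{(k)}\ge(1-\delta)^k\ge1-k\delta$. It needs at least $1/(8\delta)$ iterations to come within $1/8$ of the optimum. For $\delta=2^{-B}$, this is exponential in the input size. Moreover, its first iteration changes the loads by at most $\delta/2$, so a stopping rule based on successive iterates can accept a load close to one.

Here $\Gamma=3/2$. By (15), Box-Cell with exact single-cell values reaches relative accuracy $10^{-4}$ in 29 rounds, for every $\delta$.

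## VIII. Conclusions

We have classified load-coupled NOMA resource optimization for all limits on group size and on the number of groups per user. Freely overlapping groups of any size can be optimized across a network in polynomial time. With both limits finite, every step beyond disjoint pairs is strongly NP-hard. The coupling between cells can be resolved at a universal rate, because all plans share one linear part and the remaining excess grows at most as a square root under scaling.

One question remains open for the hard cases. We do not know whether full demands can be met in polynomial time with loads at most $(1+\epsilon)\rho^*$, for fixed $\epsilon$, when no lower bound on the SINRs is assumed.
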